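\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm,includeheadfoot]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks, linkcolor = magenta]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{K_{\aleph_0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Open problem}

\title{Draws in Strong Ramsey games for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the \emph{Strong Ramsey game} $\R(B,G)$, players $P_1$ and $P_2$ take turns claiming edges of a graph $B$, starting with $P_1$. The first player to own a copy of the finite graph $G$ wins, and if this never happens, the game is a draw. Let $\hat{K}_{2,t}$ consist of $t$ triangles on a common edge. We prove that $P_2$ has a drawing strategy in $\R(\K,\hat{K}_{2,t})$ for every $t \geq 5$. This answers a question of Hefetz, Kusch, Narins, Pokrovskiy, Requil\'e and Sarid. It improves a result of Bowler and Ortm\"uller, who found draws on the infinite complete $3$-uniform board.
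\end{abstract}

\maketitle

\section{Introduction}

Beck \cite{Beck} asked whether $P_1$ can win $\R(\K,K_k)$ for every $k$. Bowler and Gut \cite{BG} confirmed this for $k=4$, and the question is open for larger $k$. Strategy stealing shows that $P_1$ can always avoid losing. Together with Ramsey's theorem, it gives her a win for any target graph on all sufficiently large finite complete boards. On an infinite board, however, $P_2$ may be able to keep the game going forever. Hefetz, Kusch, Narins, Pokrovskiy, Requil\'e and Sarid \cite{HKNPRS} showed that this happens for a certain $5$-uniform hypergraph, and they asked about graphs.

\begin{question}[\cite{HKNPRS}]\label{q:main}
Is $\R(\K,G)$ a draw for some finite graph $G$?
\end{question}

Let $\hat{K}_{2,t}$ be the graph $K_{2,t}$ with an additional edge inside the class of size two. David, Hartarsky and Tiba \cite{DHT} proved that $\hat{K}_{2,4}$ gives a draw on the board $\K \sqcup \K$, and they obtained a $4$-uniform example from it. Ai, Gao, Xu and Yan \cite{AGXY} found infinitely many further graphs which give a draw on $\K\sqcup\K$. Bowler and Ortm\"uller \cite{BO3} then lowered the uniformity to $3$, both for $\hat K_{2,4}$ and for the graphs of \cite{AGXY}. We take the last step and answer Open problem~\ref{q:main}.

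\begin{theorem}\label{thm:main}
$\R(\K,\hat{K}_{2,t})$ is a draw for all $t \geq 5$.
\end{theorem}

Since $P_1$ wins $\R(\K,\hat{K}_{2,t})$ for $t\leq 3$ \cite{BO2}, the only value left is $t=4$, which we do not settle. In Section~\ref{sec:cons} we deduce that on $K_n$, the number of moves $P_1$ needs to win $\R(K_n,\hat K_{2,t})$ grows at least linearly in $n$, for every $t\geq5$.

Our strategy follows the general plan of \cite{HKNPRS,DHT}: $P_2$ builds the target graph up to one vertex of degree two, parries the threats of $P_1$, and then makes threats of his own forever. His opening, a star followed by an edge between two of its leaves, extends the one used for $t=4$ in \cite{BO3}. His defence is a version of the parity argument in \cite{AGXY}. The additional difficulty on a single board is that the edges with which $P_1$ blocks $P_2$ may be useful for her own copy. We overcome this by centering the star at an end of her first edge, by choosing the second main vertex of $P_2$ carefully, and by letting $P_2$ defend at most one pair of vertices during the whole game.

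\section{Notation, Definitions and Basic Results}

Throughout, $t\geq5$ is fixed and $G=\hat K_{2,t}$, so $G$ has $2t+1$ edges. As in \cite{BO3}, $P_1$ is \emph{she} and $P_2$ is \emph{he}. The two vertices common to all triangles of $\hat K_{2,l}$ are its \emph{main vertices}. A vertex of the board is \emph{fresh} if it lies on no claimed edge. Its \emph{degree} $d(x)$ always counts the edges of $P_1$ only. We say that $P_1$ has a \emph{threat} if she could complete a copy of $G$ by claiming one unclaimed edge. A subscript $T$ indicates that a quantity is evaluated at time $T$.

We measure the progress of $P_1$ separately for each possible pair of main vertices.

\begin{definition}
A pair of vertices $X=\{p,q\}$ is \emph{open} if $P_2$ has not claimed $pq$. A vertex $w\notin X$ is \emph{open for $X$} if $P_2$ has claimed neither $pw$ nor $qw$.

Let $X$ be open. We call $w$ a \emph{page} of $X$ if $P_1$ owns both $pw$ and $qw$, and a \emph{half} of $X$ if she owns one of them and the other is unclaimed. Let $E(X)$ consist of her edges from $X$ to its pages and halves, together with $pq$ if she owns it. We put
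\begin{align*}
\sigma(X)&=|E(X)|,\\
\nu(X)&=\text{the number of pages and halves of $X$},\\
\kappa(X)&=\text{the number of pages of $X$, plus $1$ if $P_1$ owns $pq$}.
\end{align*}
If $X$ is not open, then $E(X)=\emptyset$ and all three numbers are $0$.
\end{definition}

Clearly $\sigma(X)=\kappa(X)+\nu(X)$, and both vertices of $X$ have degree at least $\kappa(X)$. A move of $P_1$ raises each of $\sigma(X)$ and $\kappa(X)$ by at most one, and only if the new edge enters $E(X)$. A move of $P_2$ raises neither. We will also use the following facts without further mention.
\begin{itemize}
\item If $P_1$ owns a copy of $G$ with main vertices $X$, then $\sigma(X)\geq 2t+1$ and $\kappa(X)\geq t+1$.
\item If she threatens to complete such a copy, then $\sigma(X)\geq 2t$ and $\kappa(X)\geq t$.
\item If she owns a $\hat K_{2,t-1}$ with main vertices $X$, then $\kappa(X)\geq t$.
\end{itemize}

The idea of the first lemma goes back to \cite{HKNPRS}. We take its name from \cite{BO3}.

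\begin{lemma}[Distraction Lemma]\label{lem:distract}
Suppose it is $P_2$'s turn and he owns a $\hat K_{2,t-1}$ with main vertices $u,v$. If $P_1$ has neither a threat nor a $\hat K_{2,t-1}$ with main vertex $v$, then $P_2$ has a drawing strategy.
\end{lemma}

\begin{proof}
$P_2$ claims $uw_1,uw_2,\dots$ for fresh vertices $w_i$, and he wins with $vw_i$ if $P_1$ ever fails to claim that edge in reply. It suffices to show that these replies never give her a threat.

Suppose that $vw_i$ is the first to do so. Then $vw_i$ lies in a copy $H$ of $G$ minus an edge which she owns. As $d(w_i)=1$, the graph $H-w_i$ is a $\hat K_{2,t-1}$ with main vertex $v$. It has no vertex of degree $1$, so it avoids $w_1,\dots,w_i$. Hence she owned it from the start, a contradiction.
\end{proof}

Next we describe how $P_2$ defends a pair $A=\{a,a'\}$. Suppose it is his turn and $\sigma(A)=2t$. A \emph{guard move} is the following. If $aa'$ is unclaimed, he claims it. Otherwise $P_1$ owns $aa'$, so $A$ has an odd number of halves, and he claims the unclaimed edge between $A$ and one of them. If her last move created a half, he chooses that one.

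$P_2$ may \emph{start to guard} $A$ when a move of $P_1$ has just raised $\sigma(A)$ to $2t$. This means that, from this turn on, he makes a guard move whenever $\sigma(A)=2t$. A move of $P_1$ is \emph{answered} if it is followed by a guard move.

\begin{lemma}[Guarding Lemma]\label{lem:guard}
While $P_2$ guards $A=\{a,a'\}$, the following hold.
\begin{enumerate}
\item After each of his moves, $\sigma(A)\leq 2t-1$. In particular, $P_1$ does not build a copy of $G$ with main vertices $A$, and every answered move enters $E(A)$.
\item For each $w\notin A$, at most one of $aw$ and $a'w$ is an answered move.
\end{enumerate}
\end{lemma}

\begin{proof}
Every guard move lowers $\sigma(A)$, which gives (i). For (ii), suppose that both edges are answered moves. The first of them made $w$ a half. Then $P_2$ claimed either the second edge or $aa'$. The former is impossible, and after the latter no move is answered.
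\end{proof}

\section{\texorpdfstring{$\R(\K,\hat K_{2,t})$}{The game} is a draw for all \texorpdfstring{$t\geq5$}{t at least 5}}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. As $P_2$ has no winning strategy, we only have to show that he can avoid losing.

Let $e_0=ub$ be the first edge of $P_1$. In his first $2t-3$ moves, $P_2$ claims $uy_1,\dots,uy_{2t-3}$, where each $y_i$ is fresh when it is chosen. We call the vertices $y_i$ \emph{leaves}. An edge of $P_1$ between two leaves is an \emph{inner edge}, and a leaf is \emph{clean} if it lies on no inner edge.

Let $T_1$ be the time after the $(2t-2)$nd move of $P_1$. Unless there are two clean leaves of degree at most $2$ at $T_1$, $P_2$ adds one more leaf $y_{2t-2}$ in the same way, and we let $T_2$ be the time after her reply. There are three cases.

\medskip
\noindent\underline{Case 1}: At $T_1$ there are two clean leaves of degree at most $2$.

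\noindent\underline{Case 2}: Case 1 does not hold, and at $T_2$ there are two leaves of degree at most $1$ which are not joined by an edge of $P_1$.

\noindent\underline{Case 3}: Neither Case 1 nor Case 2 holds.
\medskip

The opening has two useful consequences.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If a pair $X$ contains a leaf $y$, then $e_0\notin E(X)$. Indeed, $\{y,u\}$ is not open, $u$ is not open for $\{y,b\}$, and no other such pair meets $e_0$.
\item\label{L2} The second edge of $P_1$ has an end which is not a leaf. Indeed, only $y_1$ had been chosen when she claimed it, and all later leaves were fresh.
\end{enumerate}

\subsection*{The strategy in Cases 1 and 2}

Let $v_1,v_2$ be two leaves as in the description of the case, chosen with the smallest possible degree sum. $P_2$ claims $v_1v_2$. The reply of $P_1$ misses at least one of these two vertices. After this reply, we choose $v$ as follows.
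\begin{itemize}
\item In Case 1, $v$ has least degree among the clean vertices in $\{v_1,v_2\}$.
\item In Case 2, $v$ has least degree in $\{v_1,v_2\}$.
\end{itemize}
Now $P_2$ claims $vz$, where $z$ has largest degree among the leaves joined to $v$ by an unclaimed edge. Let $T_3$ be the time immediately after this move. Let $\Gamma$ be the set of edges of $P_1$ at $T_3$, and let $R$ be the set of leaves $r$ for which $vr$ is unclaimed at $T_3$ (see Figure~\ref{fig:T3}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,fill,inner sep=1.6pt}]
\node[vx,label=above:$u$] (u) at (0,1.5) {};
\node[vx,label=above:$b$] (b) at (-2,1.5) {};
\node[vx,label=below:$v$] (v) at (0,-1.5) {};
\node[vx] (l1) at (-2.4,0) {};
\node[vx,label=left:$z$] (l2) at (-1.2,0) {};
\draw[violet,very thick] (u) -- node[above] {$e_0$} (b);
\draw[blue,thick] (u) -- (v) (u) -- (l1) (u) -- (l2) (v) -- (l1) (v) -- (l2);
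\foreach \i in {1,2,3,4}{
  \node[vx] (r\i) at (\i,0) {};
  \draw[blue,thick] (u) -- (r\i);
  \draw[dashed] (v) -- (r\i);
}
\draw[gray,rounded corners] (0.65,-0.25) rectangle (4.35,0.25);
\node at (4.7,0) {$R$};
\end{tikzpicture}
\caption{The board at $T_3$ in Case 1 for $t=5$. Blue edges belong to $P_2$ and dashed edges are unclaimed. Of the edges of $P_1$, only $e_0$ is shown.}
\label{fig:T3}
\end{figure}

In both cases $|R|\geq 2t-6$, and $d_{T_3}(z)\geq d_{T_3}(r)$ for all $r\in R$. Moreover, the following hold at $T_3$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} In Case 1, we have $|\Gamma|=2t-1$, the leaf $v$ is clean, $d(v)\leq2$, and no clean leaf has smaller degree than $v$.
\item\label{S2} In Case 2, we have $|\Gamma|=2t$ and $d(v)\leq1$. If $d(v)=1$, then every leaf has positive degree.
\item\label{S3} In Case 2, if a pair $X$ contains no leaf, then at least $2t-4$ leaves lie on edges of $\Gamma$ which are disjoint from $X$.
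\end{enumerate}
The first two follow from the choice of $v_1,v_2$ and $v$. The third holds because at $T_1$, at least $2t-4$ leaves were not clean or had degree at least $3$.

At any later time, let $k$ be the number of leaves $r$ such that $P_2$ owns $vr$. Thus he owns a $\hat K_{2,k}$ with main vertices $u,v$, and $k=2$ at $T_3$. On each turn he follows the first applicable rule of this algorithm.
\begin{enumerate}[label=(\arabic*)]
\item\label{r1} If $k=t-1$ and an edge from $v$ to a leaf is unclaimed, he claims it and wins.
\item\label{r2} If he already guards a pair $A$ and $\sigma(A)=2t$, he makes a guard move. If he guards no pair yet, and the last move of $P_1$ has raised $\sigma(A)$ to $2t$ for a pair $A$ with
\[
v\notin A\qquad\text{and}\qquad \kappa(A)\geq\min\{k+2,\,t\},
\]
he starts to guard one such pair. We denote this time by $T_A$.
\item\label{r3} If $k\leq t-2$, he claims an edge $vr$ with $r\in R$.
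\item\label{r4} Otherwise the algorithm stops. We denote this time by $T_4$.
\end{enumerate}
We will show that rule \ref{r3} can always be followed, that $P_1$ does not win while the algorithm runs, and that the Distraction Lemma applies at $T_4$. If the algorithm runs forever, the game is a draw.

A move of $P_1$ after $T_3$ is \emph{free} if it is not answered. It is a \emph{block} if it has the form $vr$ with $r\in R$. Every free move, except possibly the last one, is followed by an application of rule \ref{r3}. Together with $|R|\geq 2t-6$, this gives the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $P_1$ makes at most $t-2$ free moves while the algorithm runs.
\item\label{A2} By $T_A$ she has made exactly $k-2$ free moves and one answered move.
\item\label{A3} If $T_4$ is reached, then $k=t-1$ and all edges from $v$ to leaves are claimed. So she has made at least $t-3\geq2$ blocks.
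\end{enumerate}

The choice of $z$ ensures that blocks alone cannot make a pair dangerous.

\begin{claim}\label{cl:blocks}
At $T_3$, every pair $X$ satisfies $\sigma(X)\leq 2t-1$. If in addition $v\notin X$, $v$ is open for $X$ and $\kappa(X)\geq3$, then $\sigma(X)+|X\cap R|\leq 2t-1$.
\end{claim}

\begin{proof}
The first statement is trivial in Case 1. In Case 2, the set $E(X)$ misses an edge of $\Gamma$ by \ref{L1} or \ref{S3}.

For the second statement we may assume that $X$ meets $R$, so $e_0\notin E(X)$. Since $v$ is open for $X$, we have $z\notin X$. At most two edges at $z$ lie in $E(X)$, and $e_0$ is not incident to $z$. Therefore
\[
d(z)\leq 2+(2t-1-\sigma(X)).
\]
If $\sigma(X)=2t-1$, then $d(z)\leq2$, while a vertex of $X\cap R$ has degree at least $\kappa(X)\geq3$. If $\sigma(X)=2t-2$ and $X\subseteq R$, then $d(z)\leq3$, while some vertex of $X$ has degree at least $t-1\geq4$. Both contradict the choice of $z$.
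\end{proof}

\begin{claim}\label{cl:supply}
Whenever rule \ref{r3} applies, some edge $vr$ with $r\in R$ is unclaimed.
\end{claim}

\begin{proof}
Suppose not. Then $P_1$ has made at least $2t-6-(k-2)\geq k$ blocks, but at most $k-1$ free moves. An answered block joins $v$ to the guarded pair $A$, so by the Guarding Lemma there is at most one. Hence all her free moves are blocks, and one block is answered. In particular, $v$ is open for $A$ at $T_3$.

Immediately after the answered block we have $\sigma(A)=2t$. The contribution of each earlier answered move was cancelled by a guard move. Thus $\sigma_{T_3}(A)+|A\cap R|\geq 2t$.

Let $k'\leq t-2$ be the value of $k$ at $T_A$. Then $\kappa_{T_A}(A)\geq k'+2$, and $P_1$ made $k'-1$ moves between $T_3$ and $T_A$. So $\kappa_{T_3}(A)\geq3$, contradicting Claim~\ref{cl:blocks}.
\end{proof}

\begin{claim}\label{cl:noguard}
$P_1$ does not win as long as no pair is guarded. If $T_4$ is reached and no pair is guarded, then the Distraction Lemma applies.
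\end{claim}

\begin{proof}
First consider a pair $X$ with $v\notin X$. Suppose that a move of $P_1$ raises $\sigma(X)$ to $2t$ for the first time, and that $P_2$ neither wins nor starts to guard a pair on his next turn. With the current value of $k$, we then have $\kappa(X)\leq\min\{k+1,t-1\}$. She makes at most $t-1-k$ further moves before $P_2$ wins, starts to guard a pair or stops the algorithm. So $\kappa(X)\leq t$ during this period, and she does not win with main vertices $X$.

Suppose she has a threat with main vertices $X$ at $T_4$. Then $\kappa_{T_4}(X)\geq t$, so another edge entered $E(X)$ after $\sigma(X)$ first reached $2t$. Thus at least $2t+1-\sigma_{T_3}(X)$ edges have entered $E(X)$ since $T_3$. By \ref{A1} and \ref{A3}, at most one of her moves since $T_3$ is not a block. At most $|X\cap R|$ blocks enter $E(X)$, and none does unless $v$ is open for $X$. The blocks together raise $\kappa(X)$ by at most one, so $\kappa_{T_3}(X)\geq t-2\geq3$. Now Claim~\ref{cl:blocks} shows that at most $2t-\sigma_{T_3}(X)$ edges have entered $E(X)$, a contradiction.

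Next consider a pair $X=\{p,v\}$. By \ref{A1} we have $\kappa(X)\leq d(v)\leq d_{T_3}(v)+t-2\leq t$, so she does not win with these main vertices either. It remains to rule out $\kappa_{T_4}(X)=t$.

In that event $d_{T_3}(v)=2$, so we are in Case 1, and all her moves since $T_3$ are incident to $v$. Hence $\Gamma$ contains $t-1$ edges from $p$ to pages of $X$. None of them is $e_0$, because $P_2$ owns $uv$. Let $F$ be obtained from $\Gamma$ by removing these $t-1$ edges, the two edges at $v$, and $e_0$. Then $|F|=t-3$.
\begin{itemize}
\item If $p$ is not a leaf, then by \ref{S1} each of the $2t-4$ leaves other than $v$ lies on an edge of $F$. This is impossible, as $2|F|=2t-6$.
\item If $p$ is a leaf, then $p\in R$, because $v$ is clean at $T_3$ and $X$ is open. But then $d_{T_3}(z)\leq 1+|F|<t-1\leq d_{T_3}(p)$, contradicting the choice of $z$.\qedhere
\end{itemize}
\end{proof}

From now on we assume that $P_2$ starts to guard a pair $A$ at some time $T_A$. By the Guarding Lemma, $P_1$ does not win with main vertices $A$, and she has no threat with these main vertices at $T_4$. Since $v\notin A$, it is enough to prove that every pair $B\neq A$ satisfies
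\begin{equation}\label{eq:goal}
\kappa(B)\leq t\ \text{ while the algorithm runs},\qquad\text{and}\qquad \kappa_{T_4}(B)\leq t-1.
\end{equation}

At any time from $T_A$ on, let $O$ be the set of edges of $P_1$ which neither lie in $E_{T_A}(A)$ nor are answered moves. Every edge of hers which is disjoint from $A$ lies in $O$. If she has made $f$ free moves, then $|O|=|\Gamma|+f+1-2t$. So by \ref{A1},
\begin{equation}\label{eq:O}
|O|\leq t-2\ \text{ in Case 1},\qquad |O|\leq t-1\ \text{ in Case 2}.
\end{equation}

\begin{claim}\label{cl:second}
Suppose that $B\neq A$ and $\kappa(B)\geq t$. Then we can write $A=\{a,a'\}$ and $B=\{a,y\}$. Let $O_y\subseteq O$ be the set of edges from $y$ to the pages of $B$ other than $a'$.
\begin{enumerate}
\item We have $|O_y|\geq\kappa(B)-2$, and equality requires that $P_1$ owns $ya$ and $ya'$.
\item If $A$ contains a leaf, then $|O|\geq\kappa(B)-1$. In the case of equality, every edge of $P_1$ other than $e_0$ meets $\{a,a',y\}$.
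\item Suppose that $|O_y|=t-2$ and $ya,ya'\notin O$. Then $y$ is a page or a half of $A$ at $T_A$. If moreover $y=v$, then $d_{T_3}(v)\geq1$.
\end{enumerate}
\end{claim}

\begin{proof}
If $B$ were disjoint from $A$, each vertex of $B$ would lie on at least $t-2$ edges of $O$. This would give $|O|\geq 2t-5\geq t$, contradicting \eqref{eq:O}. So $A$ and $B$ have the stated form, and (i) follows from the definition of $\kappa$.

For (ii), note that $e_0\in O$ by \ref{L1}. There are three possibilities.
\begin{itemize}
\item If $e_0\notin O_y$, then $O\supseteq O_y\cup\{e_0\}$.
\item If $e_0\in O_y$ and $y=u$, then $P_2$ owns an edge from $y$ to $A$. So $|O_y|\geq\kappa(B)-1$ by (i).
\item If $e_0\in O_y$ and $y=b$, then $u$ is a page of $B$, so $P_1$ owns $au$. Since $A$ contains a leaf, $u$ has not been open for $A$ since before $T_3$. Thus $O\supseteq O_y\cup\{au\}$.
\end{itemize}
Each possibility gives $|O|\geq\kappa(B)-1$. In the case of equality, $O$ is $O_y\cup\{e_0\}$, $O_y$ or $O_y\cup\{au\}$, respectively. As all her edges outside $O$ meet $A$, this proves (ii).

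For (iii), $P_1$ owns $ya$ and $ya'$ by (i). By the Guarding Lemma, one of them is not an answered move. This edge is not in $O$, so it lies in $E_{T_A}(A)$. If $y=v$ and $d_{T_3}(v)=0$, then this edge and the edges of $O_y$ are $t-1$ free moves, contradicting \ref{A1}.
\end{proof}

\subsection*{The three cases}

In Cases 1 and 2 it remains to verify \eqref{eq:goal}. We let $B\neq A$ be a pair with $\kappa(B)\geq t$ and use the notation of Claim~\ref{cl:second}.

\begin{proof}[Proof of Case 1]
Here $|O|\leq t-2$. By Claim~\ref{cl:second}, the pair $A$ contains no leaf, $\kappa(B)=t$, and $O=O_y$ has exactly $t-2$ edges. This gives the first part of \eqref{eq:goal}.

Suppose that this situation occurs at $T_4$. By \ref{A3} there are at least two blocks. They are disjoint from $A$ and so lie in $O_y$, which forces $y=v$. By Claim~\ref{cl:second}(iii), $v$ is a page or a half of $A$ at $T_A$, and $d_{T_3}(v)\geq1$.

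Every inner edge lies in $O$ and is therefore incident to $v$. Since $v$ is clean at $T_3$, all leaves are clean at $T_3$, and by \ref{S1} they all have positive degree. An edge of $\Gamma$ at a leaf other than $v$ is not in $O$, so it lies in $E_{T_A}(A)$. Hence all $2t-3$ leaves are pages or halves of $A$ at $T_A$. Rule \ref{r2} gives $\kappa_{T_A}(A)\geq4$, so
\[
2t=\kappa_{T_A}(A)+\nu_{T_A}(A)\geq 4+(2t-3),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Case 2]
Here $|O|\leq t-1$.

\medskip
\noindent\underline{Case 2.1}: $A$ contains no leaf.

By \ref{S3}, the edges of $O\cap\Gamma$ cover at least $2t-4$ leaves. If $\kappa(B)\geq t+1$, then $O=O_y$ is a star on $t<2t-4$ vertices, which is impossible. If $T_4$ were reached, then $O$ would contain at least $t-2$ edges of $\Gamma$ and at least $t-3$ blocks. This is impossible as well, since $2t-5>t-1$.

\medskip
\noindent\underline{Case 2.2}: $A$ contains a leaf.

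Claim~\ref{cl:second}(ii) gives $\kappa(B)\leq t$. Suppose that $\kappa(B)=t$ at $T_4$. Then $|O|=t-1$, and every edge of $P_1$ other than $e_0$ meets $W=\{a,a',y\}$.

At $T_4$ she owns the edges from $v$ to exactly $(2t-3)-(t-1)=t-2$ leaves. If $y\neq v$, these leaves all lie in $W$. Hence one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $y=v$;
\item $t=5$, the vertices $a,a',y$ are leaves, and $P_1$ owns $va$, $va'$ and $vy$.
\end{enumerate}
Either way $y$ is a leaf, so $e_0\notin O_y$. Thus $O=O_y\cup\{e_0\}$ and $|O_y|=t-2$, and Claim~\ref{cl:second}(iii) applies.

Let $j=|O_y\cap\Gamma|$, and let $k$ have its value at $T_A$. Exactly $2t-1-j$ edges of $\Gamma$ lie in $E_{T_A}(A)$. The other $j+1$ edges of $E_{T_A}(A)$ are the first answered move and $j$ free moves. So $j\leq k-2\leq t-3$ by \ref{A2}. We show that
\begin{equation}\label{eq:j}
d_{T_3}(v)=1\qquad\text{and}\qquad j\leq t-4.
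\end{equation}

In case (a), we have $d_{T_3}(v)=1$ by Claim~\ref{cl:second}(iii) and \ref{S2}, and hence $j\leq1\leq t-4$.

In case (b), we have $j\leq2$, so at least $7$ edges of $\Gamma$ meet $A$. Thus some vertex of $A$ has degree at least $4$ at $T_3$. On the other hand, $z\notin W$, so $d_{T_3}(z)\leq3$. By the choice of $z$, that vertex of $A$ is not in $R$, which means that its edge to $v$ lies in $\Gamma$. Hence $d_{T_3}(v)=1$ and $y\in R$. If $j=2$, then $k=4=t-1$, and all three moves of $P_1$ between $T_3$ and $T_A$ lie in $E_{T_A}(A)$. So $vy$ was still unclaimed at $T_A$, and $P_2$ would have won by rule \ref{r1}. This proves \eqref{eq:j}.

By rule \ref{r2}, we now have $\kappa_{T_A}(A)\geq\min\{k+2,t\}\geq j+4$, and therefore
\[
\nu_{T_A}(A)\leq 2t-4-j.
\]
Every edge of $\Gamma\setminus\{e_0\}$ lies in $E_{T_A}(A)$ or is one of $j$ edges at $y$. Moreover, $y$ itself is counted by $\nu_{T_A}(A)$. So these edges cover at most $2t-4$ vertices outside $A$, and at most $2t-2$ vertices in total. However, they cover all $2t-2$ leaves by \eqref{eq:j} and \ref{S2}, and one further vertex by \ref{L2}. This is a contradiction.
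\end{proof}

In the last case, the edges of $P_1$ are so spread out that $P_2$ need not defend at all.

\begin{proof}[Proof of Case 3]
At $T_2$, any two leaves of degree at most $1$ are joined by an edge of $P_1$. So there are at most two such leaves, and if there are two, both have degree $1$. Consequently, any $l$ leaves have degree sum at least $2l-2$.

There are $2t-2$ leaves, and the sum of all degrees is $4t-2$. The vertices which are not leaves contribute at least $3$ to this sum by \ref{L2}, and two of them, $u$ and $b$, have positive degree. Subtracting these lower bounds from $4t-2$, we find that at $T_2$ every vertex has degree at most $3$, and any two vertices have degree sum at most $5$.

$P_2$ claims $uv$ for a fresh vertex $v$. In his next $t-1$ moves he claims edges from $v$ to leaves, which is possible because there are $2t-2$ leaves. He then owns a $\hat K_{2,t-1}$ with main vertices $u,v$. Let $T_5$ be the time after the next move of $P_1$. She has made $t$ moves since $T_2$, so $\sigma(X)\leq5+t\leq2t$ for every pair $X$, and she has not won. If an edge from $v$ to a leaf is still unclaimed, $P_2$ claims it and wins.

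Otherwise, at least $t-1$ of her $t$ moves join $v$ to a leaf. A pair $X$ with $v\notin X$ then satisfies $\sigma(X)\leq5+2+1<2t$. If a pair $\{p,v\}$ had $\kappa(\{p,v\})\geq t$, then all $t$ of her moves would be incident to $v$. Her edges from $p$ to the pages would then give $d_{T_2}(p)\geq t-1\geq4$, which is impossible. So the Distraction Lemma applies at $T_5$.
\end{proof}

$P_2$ avoids losing in all three cases, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Consequences and the remaining case}\label{sec:cons}

The proof shows slightly more than we stated: $P_1$ does not build $G$ unless $P_2$ has already built a copy of $G$ with main vertices $u$ and $v$. This allows us to enlarge the target graph.

\begin{corollary}
Let $t\geq5$ and $0\leq s\leq t-4$. If $H$ is obtained from $\hat K_{2,t}$ by attaching $s$ pendant edges to one main vertex, then $\R(\K,H)$ is a draw.
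\end{corollary}

\begin{proof}
$P_2$ uses the strategy from Section~\ref{sec:proof}. When he completes a copy of $G$ with main vertices $u$ and $v$, at least $(2t-3)-(t+1)=t-4$ leaves lie outside it. He owns the edges from $u$ to these leaves, so he has built $H$. Until then, $P_1$ does not even own a copy of $G$.
\end{proof}

We also answer the question, emphasised in \cite{DHT,AGXY}, whether for every fixed target graph $P_1$ can win on $K_n$ in a number of moves which does not depend on $n$.

\begin{corollary}
For $t\geq5$, $P_1$ cannot force a win in $\R(K_n,\hat K_{2,t})$ within her first $\lfloor n/3\rfloor$ moves.
\end{corollary}

\begin{proof}
Each move in the strategy of $P_2$ uses at most one fresh vertex. Before his $i$th move, at most $2i+(i-1)$ vertices are not fresh. So he can follow the strategy on $K_n$ for all $i\leq n/3$.
\end{proof}

Our argument needs $t\geq5$ in several places. Most importantly, in Case 1 it uses that $P_1$ must make at least two blocks, whose only common vertex is $v$. For $t=4$ a single block $vr$ suffices, and she may be able to use $r$ as a new main vertex. Hence the following question, which goes back to \cite{DHT}, remains.

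\begin{question}
Is $\R(\K,\hat K_{2,4})$ a draw?
\end{question}

\end{document}
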